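\documentclass[12pt]{amsart}

\usepackage{amssymb, enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand \la{\lambda}
\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \bh{\mathbb{H}}
\newcommand \Ker{\operatorname{Ker}}
\renewcommand \Im{\operatorname{Im}}
\renewcommand \Re{\operatorname{Re}}
\newcommand \Span{\operatorname{Span}}
\newcommand \End{\operatorname{End}}
\newcommand \diag{\operatorname{diag}}
\newcommand \Id{\operatorname{Id}}
\newcommand \SO{\mathrm{SO}}
\newcommand \Or{\mathrm{O}}
\newcommand \SP{\mathrm{Sp}}
\newcommand \ag{\mathfrak a}
\newcommand \g{\mathfrak g}
\newcommand \tg{\mathfrak t}
\newcommand \n{\mathfrak n}
\newcommand \so{\mathfrak{so}}
\newcommand \su{\mathfrak{su}}
\newcommand \spg{\mathfrak{sp}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}
\newcommand \ip{{\<\cdot,\cdot\>}}
\newcommand \ir{\mathrm{i}}
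\newcommand \jr{\mathrm{j}}
\newcommand \kr{\mathrm{k}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Non-singular weakly symmetric nilmanifolds: a direct proof]{A direct proof of the classification of non-singular weakly symmetric nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nikolayevsky and Ziller determined the simply connected non-singular weakly symmetric nilmanifolds by selecting them from their list of non-singular geodesic orbit nilmanifolds. We give a short direct proof of their theorem, which needs neither that list nor any other classification of homogeneous spaces or of group actions. The result is read off from the weights of the stabilizer of one generic element of the center.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A complete Riemannian manifold is \emph{weakly symmetric} (WS) if every pair of its points is swapped by some isometry. It is a \emph{geodesic orbit} (GO) manifold if all its geodesics are orbits of one-parameter groups of isometries. The first property implies the second \cite{BKV}, and a nilpotent Lie group with a left-invariant GO metric is at most $2$-step nilpotent \cite{Gor}. Partial classifications of WS nilmanifolds have come from the theory of commutative spaces \cite{Vi,Ya,Wo2}. This paper concerns the non-singular ones, which were classified by Nikolayevsky and Ziller \cite{NZ1}.

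\smallskip

We use their terminology. Let $\ag$ be a Euclidean space and let $V\subset\so(\ag)$ be a nonzero subspace with an inner product $\ip$. The orthogonal sum $\n=V\oplus\ag$ becomes a metric $2$-step nilpotent Lie algebra when $V$ is declared central and the bracket $\ag\times\ag\to V$ is defined by
\begin{equation*}
  \<J,[X,Y]\>=\<JX,Y\>, \qquad J\in V,\quad X,Y\in\ag .
\end{equation*}
Every metric $2$-step nilpotent Lie algebra has this form. If the associated simply connected group is weakly symmetric, $(V,\ip)$ is a \emph{WS-pair}. An inner product on a subspace of $\so(\ag)$ is \emph{standard} if it is a multiple of the trace form.

The pair is \emph{non-singular} if $V\setminus\{0\}$ consists of invertible operators. It is of \emph{Clifford type} if $V$ is spanned by anticommuting complex structures or, equivalently, if $J^2$ is a scalar for every $J\in V$. No condition on $\ip$ is imposed here. The WS-pairs of Clifford type are known from \cite{Z,BRV,L2}, and the theorem below describes all the other non-singular ones.

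We write $L_q$ and $R_q$ for left and right multiplication by $q$ on the quaternions $\bh$, and $\ir,\jr,\kr$ for the usual basis of $\Im\bh$.

\begin{theorem*}[Nikolayevsky--Ziller \cite{NZ1}]
A non-singular WS-pair $(V,\ip)$ which is not of Clifford type has, in suitable orthonormal coordinates on $\ag$, one of the following forms.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
  \item \label{it:1}
  $V=\br J$, where $J\in\so(\ag)$ is invertible.

  \item \label{it:2}
  $\ag=\bh^p$, the inner product on $V$ is arbitrary, and $V$ has a basis
  \begin{equation*}
    J_1=\diag(L_{a_1},\dots,L_{a_p}),\qquad J_2=\diag(L_{b_1},\dots,L_{b_p}),
  \end{equation*}
  where $a_s,b_s\in\Im\bh$ are linearly independent for every $s$.

  \item \label{it:3}
  $\ag=\bh^p$, and $V$ has an orthogonal basis
  \begin{gather*}
    J_1=\diag(\la_1L_\ir,\dots,\la_pL_\ir),\qquad J_2=\diag(\mu_1L_\jr,\dots,\mu_pL_\jr),\\
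    J_3=\diag(\mu_1L_\kr,\dots,\mu_pL_\kr),
  \end{gather*}
  with $\|J_2\|=\|J_3\|$ and all $\la_s,\mu_s\in\br\setminus\{0\}$.

  \item \label{it:6}
  $\ag=\br^8$ and $V=\Span(J_1,\dots,J_5,J')$, where $J_1,\dots,J_7$ are anticommuting orthogonal complex structures and $J'=J_7\cos\theta+J_6J_7\sin\theta$ with $\theta\in(0,\pi/2)$. The inner product is standard on $\Span(J_1,\dots,J_5)$, and $J'$ is orthogonal to this subspace.
\end{enumerate}
Conversely, all pairs in \emph{(a)--(d)} are non-singular WS-pairs.
\end{theorem*}

The proof in \cite{NZ1} starts from the classification of non-singular GO-pairs, the main result of a separate paper \cite{NZ2}, and discards the pairs which are not WS. The proof given here does not pass through the GO-pairs. Beyond the usual algebraic form of the WS condition, it uses only the principal orbit theorem, basic facts on roots and weights, and linear algebra.

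The idea is to take a generic $J\in V$ and a maximal torus $T$ of its stabilizer. If $T$ fixes a plane in $V$, non-singularity makes the weights on $\ag$ come in opposite pairs. This forces twice each weight to be a root, so that $\ag=\bh^p$ and the stabilizer contains $\SP(1)^p$. If $T$ fixes only the line $\br J$, a Weyl reflection shows that $\ag$ is a sum of rescaled Clifford modules. In either case little work remains.

Section~\ref{s:app} compares this proof with the earlier one and records the ideas taken from other work.

\section{Preliminaries}
\label{s:prel}

Let $G\subset\Or(\ag)$ be the compact group of those $g$ for which $J\mapsto g\cdot J=gJg^{-1}$ is an isometry of $(V,\ip)$ onto itself. We denote its Lie algebra by $\g$, and the stabilizer of $J\in V$ and its Lie algebra by $G_J$ and $\g_J$. The group $G$ is the group of orthogonal automorphisms of $\n$, and hence the full isotropy group of the nilmanifold \cite[Theorem~4.2]{Wo1}. A homogeneous space is weakly symmetric exactly when each tangent vector is reversed by an element of the isotropy group, see \cite{Z}. So $(V,\ip)$ is a WS-pair if and only if
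\begin{equation}\label{eq:ws}
  \text{for all $J\in V$, $X\in\ag$ there is $g\in G$ with } g\cdot J=-J,\ \ gX=-X.
\end{equation}

The following lemma adapts the proof in \cite{BKV} that WS implies GO.

\begin{lemma}\label{l:key}
Let $(V,\ip)$ be a WS-pair, let $J\in V$, and let $\ag_1,\dots,\ag_k$ be the eigenspaces of $J^2$. For any $X_r\in\ag_r$ and $c_r\in\br$ there is $D\in\g_J$ such that $DX_r=c_rJX_r$ for $r=1,\dots,k$.
\end{lemma}

\begin{proof}
Let $A$ be the skew-symmetric operator equal to $c_rJ$ on $\ag_r$. Put $X=\sum X_r$ and $X(t)=e^{tA}X$. By \eqref{eq:ws}, some $g_t\in G$ reverses both $J$ and $X(t)$. It commutes with $J^2$, and therefore anticommutes with $A$. Hence
\begin{equation*}
  g_tg_0X=-g_te^{-tA}X(t)=-e^{tA}g_tX(t)=X(2t).
\end{equation*}
Since $g_tg_0\in G_J$, the curve $X(t)$ lies in the compact submanifold $G_JX$. Its velocity $AX$ at $t=0$ is thus equal to $DX$ for some $D\in\g_J$. Finally, $D$ preserves each $\ag_r$.
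\end{proof}

For invertible $J$ we will use the lemma in complex form. Let $E_\la=\Ker(J-i\la)\subset\ag^\bc$ for $\la\in\br$, and let $E^+=E^+(J)=\bigoplus_{\la>0}E_\la$. These spaces are $G_J$-invariant, $\overline{E_\la}=E_{-\la}$, and $X\mapsto X+\overline X$ is an equivariant similarity of $E^+$ onto $\ag$. Lemma~\ref{l:key}, applied to real parts, gives:
\begin{enumerate}[label=(D\arabic*),ref=D\arabic*]
  \item \label{D1} If $X\in E^+$, there is $D\in\g_J$ with $DX=iX$.
  \item \label{D2} If $X\in E_\la$, $Y\in E_\kappa$ and $|\la|\ne|\kappa|$, there is $D\in\g_J$ with $DX=iX$ and $DY=0$.
\end{enumerate}

\smallskip

Next we fix notation for roots and weights, see \cite{BtD}. Let $T$ be a maximal torus of a closed subgroup $H\subset\Or(\ag)$. Weights are real linear forms on its Lie algebra $\tg$, so that $D_0\in\tg$ multiplies a vector of weight $\mu$ by $i\mu(D_0)$. The trace form gives them an inner product $(\cdot,\cdot)$. An element $D$ of the Lie algebra of $H$ decomposes as
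\begin{equation*}
  D=D_0+\sum\nolimits_\gamma D_\gamma,\qquad D_0\in\tg,\quad D_\gamma\in\bc e_\gamma,\quad D_{-\gamma}=\overline{D_\gamma},
\end{equation*}
where $e_\gamma$ is a root vector for the root $\gamma$. We put $D_\gamma=0$ if $\gamma\neq0$ is not a root. Each root $\gamma$ determines a subalgebra $\su(2)_\gamma$, and in any representation of $H$ the following hold.
\begin{enumerate}[label=(R\arabic*),ref=R\arabic*]
  \item \label{R1} A vector of weight $\mu$ has the integer weight $2(\mu,\gamma)/(\gamma,\gamma)$ with respect to $\su(2)_\gamma$.
  \item \label{R2} If $(\mu,\gamma)<0$, then $e_\gamma$ is injective on the vectors of weight $\mu$.
\end{enumerate}

\smallskip

We also need a quaternionic model for \eqref{it:6}. Let $L_a$ act on both coordinates of $\br^8=\bh^2$, and let $\SP(2)\subset\SO(8)$ be the centralizer of all $L_a$. The traceless symmetric operators commuting with all $L_a$ form the $5$-dimensional space $P$ of matrices
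\begin{equation*}
  S=\begin{pmatrix} t&R_b\\ R_{\bar b}&-t\end{pmatrix},\qquad t\in\br,\ b\in\bh .
\end{equation*}
They satisfy $S^2=|S|^2\Id$, where $|S|^2=t^2+|b|^2$, and $\SP(2)$ acts on $P$ as $\SO(5)$. The isotypic decomposition of $\so(8)$ under $\SP(2)$ is
\begin{equation}\label{eq:so8}
  \so(8)=\spg(2)\oplus L_{\Im\bh}\oplus(L_{\Im\bh}\otimes P).
\end{equation}
For a unit $u\in\Im\bh$ and a subspace $U\subset\Im\bh$, put $V(u,U)=L_uP\oplus L_U$. Its elements satisfy
\begin{equation}\label{eq:square}
  (L_uS+L_v)^2=-(|S|^2+|v|^2)\Id-2\<u,v\>S .
\end{equation}
As $S$ has eigenvalues $\pm|S|$, the space $V(u,U)$ is non-singular if and only if $u\notin U$. It is of Clifford type if and only if $u\perp U$.

Take an orthonormal basis $S_1,\dots,S_5$ of $P$ and a unit $w\in\Im\bh$ orthogonal to $u$. Then
\begin{equation*}
  J_r=L_uS_r\ \ (r=1,\dots,5),\qquad J_6=L_{wu},\qquad J_7=L_w
\end{equation*}
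are anticommuting complex structures with $J_6J_7=L_u$. Up to conjugation and the sign of $J_1$, there is only one such system on $\br^8$. So the spaces in \eqref{it:6} are exactly the spaces $V(u,\br v)$ with $v=w\cos\theta+u\sin\theta$, that is, with $v$ neither parallel nor orthogonal to $u$. By Schur's lemma, the inner products in \eqref{it:6} are exactly the $\SP(2)$-invariant ones.

\section{The examples are weakly symmetric}
\label{s:ex}

Non-singularity is clear in (a)--(c), and follows from \eqref{eq:square} in (d). We check \eqref{eq:ws} for given $J$ and $X$, following \cite[Section~3]{NZ1}.

In case \eqref{it:1}, identify $\ag$ with $\bc^p$ so that $J$ is diagonal and the coordinates of $X$ are imaginary. Then complex conjugation reverses $J$ and $X$.

In the other cases $X=(X_1,\dots,X_p)\in\bh^p$. For any unit $q_1,\dots,q_p\in\Im\bh$ there are unit quaternions $r_s$ with $q_sX_sr_s=-X_s$, and then
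\begin{equation*}
  g=\diag(L_{q_1}R_{r_1},\dots,L_{q_p}R_{r_p})
\end{equation*}
reverses $X$. It remains to choose the $q_s$. Note that $L_q$ anticommutes with $L_a$ when $q,a\in\Im\bh$ are orthogonal.

In case \eqref{it:2}, take $q_s\perp a_s,b_s$. Then $g$ acts on $V$ as $-\Id$.

In case \eqref{it:3}, write $J=xJ_1+yJ_2+zJ_3$ and let all $q_s$ equal one $q$ orthogonal to $\ir$ and to $y\jr+z\kr$. Then $g$ reverses $J_1$ and acts on $\Span(J_2,J_3)$ as a reflection which reverses $yJ_2+zJ_3$.

In case \eqref{it:6}, since $\SP(2)\subset G$, we may assume that $J=L_uS+xL_v$ with $S$ diagonal. Take $q_1=q_2=q\perp u,v$. Then $L_q$ acts on $V$ as $-\Id$, and $\diag(R_{r_1},R_{r_2})\in\SP(2)$ fixes $J$.

In each case $g\in G$ and $g\cdot J=-J$.

\section{Proof of the Theorem}
\label{s:proof}

Let $(V,\ip)$ be a non-singular WS-pair which is not of Clifford type, and let $m=\dim V$. If $m=1$ we have \eqref{it:1}, so assume $m\ge2$.

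By the principal orbit theorem \cite[Chapter~IV]{Br}, for $J$ in an open dense subset of $V$,
\begin{equation}\label{eq:princ}
  G_J \text{ acts trivially on the orthogonal complement of $[\g,J]$ in } V.
\end{equation}
The set of $J$ for which $J^2$ is not a scalar is open and nonempty. We fix a unit vector $J$ with both properties. Let $T$ be a maximal torus of $G_J$, and let $V^T\ni J$ be its fixed subspace in $V$.

\subsection*{The case $\dim V^T\ge2$}

\begin{lemma}\label{l:quat}
If $\dim V^T\ge 2$, then $\ag$ can be identified with $\bh^p$ so that $G_J$ contains the group $\SP(1)^p$ of all $\diag(R_{q_1},\dots,R_{q_p})$ with $|q_s|=1$.
\end{lemma}

\begin{proof}
By non-singularity, the $T$-module $E^+(K)$ depends continuously on $K$ in the connected set $V^T\setminus\{0\}$. Its weights therefore do not depend on $K$. Since $E^+(-J)=\overline{E^+(J)}$, the set of weights of $E^+=E^+(J)$ is symmetric about the origin.

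Let $X,Y\in E^+$ be any nonzero vectors of weights $\mu$ and $-\mu$. Applying \eqref{D1} to $X$ gives an element $D$ with $\mu(D_0)=1$, so $\mu\ne0$. Now apply \eqref{D1} to $X+Y$. The components of weights $\pm\mu$ of the equation $D(X+Y)=i(X+Y)$ are
\begin{equation*}
  i\mu(D_0)X+D_{2\mu}Y=iX,\qquad -i\mu(D_0)Y+D_{-2\mu}X=iY .
\end{equation*}
If $D_{2\mu}=0$, then also $D_{-2\mu}=0$, and we get $\mu(D_0)=1=-\mu(D_0)$. So $D_{2\mu}\neq0$, and \emph{$2\mu$ is a root of $G_J$}. By \eqref{R2} we have $e_{2\mu}Y\ne0$, and the first equation shows that $X$ is a multiple of this vector. As $X$ was arbitrary, \emph{$\mu$ has multiplicity one} in $E^+$.

For two weights $\mu,\nu$ of $E^+$, the numbers $(\mu,\nu)/(\mu,\mu)$ and $(\mu,\nu)/(\nu,\nu)$ are integers, by \eqref{R1} for the roots $2\mu$ and $2\nu$. Their product is at most $1$, so $\nu\perp\mu$ or $\nu=\pm\mu$. Thus the weights are $\pm\nu_1,\dots,\pm\nu_p$ with the $\nu_s$ mutually orthogonal. By \eqref{R1} again, $\su(2)_{2\nu_s}$ has weights $\pm1$ on the two weight lines belonging to $\pm\nu_s$, and weight $0$ on the others. So it acts on the sum of these two lines by the standard representation on $\bc^2=\bh$, and trivially on the orthogonal complement. Since $E^+\cong\ag$, the lemma follows.
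\end{proof}

Write $\ag=\bh_1\oplus\dots\oplus\bh_p$ accordingly. An element of $\so(\ag)$ commuting with $\SP(1)^p$ has the form $\diag(L_{a_1},\dots,L_{a_p})$ with $a_s\in\Im\bh$. This applies to $J$, and so $p\ge2$, because $J^2$ is not a scalar.

The group $G$ contains the sign changes of the individual $\bh_s$. Hence
\begin{equation*}
  V=V_\Delta\oplus\bigoplus\nolimits_{r<s}V_{rs},\qquad \g=\g_\Delta\oplus\bigoplus\nolimits_{r<s}\g_{rs},
\end{equation*}
where $\Delta$ marks the block diagonal elements, and $rs$ marks those which vanish outside the blocks $(r,s)$ and $(s,r)$. If $K\in V_\Delta$ and $g$ lies in one factor of $\SP(1)^p$, then $g\cdot K-K\in V$ vanishes on all the $\bh_s$ but one, and is therefore zero. So $V_\Delta$ commutes with $\SP(1)^p$. Likewise, non-singularity gives $V_{rs}=0$ unless $p=2$. This leaves two possibilities.

\medskip

\emph{Suppose first that $V=V_\Delta$.} Then every $K\in V$ equals $\diag(L_{a_1(K)},\dots,L_{a_p(K)})$, and the linear maps $a_s\colon V\to\Im\bh$ are injective. So either $m=2$, which is \eqref{it:2}, or $m=3$.

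Let $m=3$ and fix a unit vector $X\in\bh_1$. The trilinear form
\begin{equation*}
  \<K_1K_2K_3X,X\>=\Re\big(a_1(K_1)a_1(K_2)a_1(K_3)\big)
\end{equation*}
is a volume form on $V$. Any $g\in G$ with $gX=-X$ preserves it, and so acts on $V$ as a rotation. The vectors reversed by one rotation lie in a plane, and finitely many planes do not cover $V$. By \eqref{eq:ws}, the image of $G$ in $\Or(V)$ is therefore infinite. So some one-parameter subgroup $g_t$ of $G$ acts on $V$ as the group of rotations about an axis.

The numbers $|a_s(g_t\cdot K)|^2$ are eigenvalues of $-K^2$ and are continuous in $t$, so they are constant. Choose an orthonormal basis $J_1,J_2,J_3$ of $V$ with $J_1$ on the axis. Each quadratic form $|a_s|^2$ is invariant under the rotations, so $a_s(J_1),a_s(J_2),a_s(J_3)$ are orthogonal and the last two have equal length. Changing the coordinate on $\bh_s$ by a suitable $L_q$ rotates this triple to $\la_s\ir,\mu_s\jr,\mu_s\kr$. This is \eqref{it:3}.

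\medskip

\emph{Suppose now that $p=2$ and $V_{12}\ne0$.} By \eqref{eq:princ}, $V=V_\Delta+[\g,J]$. Since $[\g_\Delta,J]\subset V_\Delta$, we have $\g_{12}\ne0$. Identify the space $\End_\br(\bh)$ of $(1,2)$-blocks with $\bh\otimes_\br\bh$ by $a\otimes b\mapsto L_aR_b$. The group $\SP(1)^2$ acts trivially on the first factor and as $\SO(4)$ on the second. So there is a unit $a\in\bh$ such that all the blocks $L_aR_b$, $b\in\bh$, occur in $\g_{12}$. Changing the coordinate on $\bh_1$ by $L_a^{-1}$, we may take $a=1$. These elements and the Lie algebra of $\SP(1)^2$ span $\spg(2)$. Hence $\SP(2)\subset G$.

For $X\ne0$, the map $K\mapsto KX$ embeds $V$ in $X^\perp$, so $m\le7$. Also $V\not\subset L_{\Im\bh}$, because $V_{12}\ne0$. Now \eqref{eq:so8} shows that $V=V(u,U)$ with $\dim U\le2$. By \eqref{eq:square}, $u\notin U$ and $u\not\perp U$. The inner product is $\SP(2)$-invariant, and in particular $L_U\perp L_uP$. If $\dim U=1$, we have \eqref{it:6}.

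It remains to exclude $\dim U=2$. By \eqref{eq:square}, the elements of $V$ with scalar square form the union of the plane $L_U$ and the hyperplane $L_uP\oplus L_{U\cap u^\perp}$, which does not contain $L_U$. So $G$ preserves $L_U$, its orthogonal complement $L_uP$, and the associative algebra $L_\bh$ generated by $L_U$. In this way $G$ acts on $\Im\bh$ by rotations preserving $U$. It also preserves the line $\br u$, which consists of the $a\in\Im\bh$ such that $L_a$ commutes with $L_uP$.

Let $u'$ be the orthogonal projection of $u$ to $U$. Each $g\in G$ multiplies $u$ and $u'$ by the same sign, and hence fixes their cross product $z=u\times u'$. As $u$ is neither in $U$ nor orthogonal to it, $z$ is a nonzero element of $U$. So $L_z\in V$ cannot be reversed, contrary to \eqref{eq:ws}.

\subsection*{The case $V^T=\br J$}

Here $m$ is odd, since $T$ has no nonzero fixed vectors in $J^\perp$. By \eqref{eq:princ}, $[\g,J]=J^\perp$. The orbit of $J$ under the identity component of $G$ is thus open and closed in the unit sphere of $V$, and so is the whole sphere.

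\begin{lemma}\label{l:cliff}
If $V^T=\br J$, then $K^2=J^2$ for every unit vector $K\in V$.
\end{lemma}

\begin{proof}
It suffices to show that $\g$ commutes with $J^2$. The $T$-module $\g/\g_J\cong J^\perp$ has no zero weight. So $T$ is a maximal torus of $G$, and the nonzero weights of $V^\bc$ are the roots of $G$ which are not roots of $G_J$.

Let $\alpha$ be such a root, and $s_\alpha$ its reflection. Since $2\alpha$ is not a root, the nonzero vector $[e_\alpha,J]$ is the highest weight vector of a $3$-dimensional irreducible $\su(2)_\alpha$-submodule of $V^\bc$. The middle weight line of this submodule is fixed by $T$, so it is $\bc J$. The Weyl element of $\su(2)_\alpha$ therefore reverses $J$, and maps each $E_\kappa$ to $E_{-\kappa}=\overline{E_\kappa}$. Consequently,
\begin{equation}\label{eq:refl}
  \text{if $\nu$ is a weight of $E_\kappa$, then so is $-s_\alpha\nu$.}
\end{equation}

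Suppose $\g$ does not commute with $J^2$. Then for one of these roots $\alpha$, the operator $e_\alpha$ has a nonzero component $E_\kappa\to E_\la$ with $|\kappa|\ne|\la|$. So there are weights $\nu$ of $E_\kappa$ and $\mu$ of $E_\la$ with $\mu-\nu=\alpha$. They are not both orthogonal to $\alpha$. Exchanging their roles and replacing $\alpha$ by $-\alpha$ if necessary, we may assume $(\nu,\alpha)\ne0$.

Put $\nu'=-s_\alpha\nu$ and $\beta=\nu-\nu'$. Then $\nu+\nu'$ is a nonzero multiple of $\alpha$, while $\beta/2$ is the common component of $\nu$ and $\mu$ orthogonal to $\alpha$. Hence
\begin{equation}\label{eq:span}
  \mu\in\Span(\nu,\nu'),\qquad (\mu,\beta)=\tfrac12(\beta,\beta).
\end{equation}
Using \eqref{eq:refl}, choose nonzero vectors $X\in E_\la$ and $Y,Y'\in E_\kappa$ of weights $\mu$, $\nu$ and $\nu'$, with $Y'=Y$ if $\beta=0$. By \eqref{D2} there is $D\in\g_J$ with
\begin{equation*}
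  DX=iX,\qquad D(Y+Y')=0 .
\end{equation*}
The first equation gives $\mu(D_0)=1$ and $D_\gamma X=0$ for every root $\gamma$. If $\beta\ne0$, then $(\mu,-\beta)<0$, so $D_{-\beta}=0$ by \eqref{R2}, and hence $D_\beta=0$. Whether or not $\beta=0$, the components of weights $\nu$ and $\nu'$ of the second equation now give $\nu(D_0)=\nu'(D_0)=0$. By \eqref{eq:span} this implies $\mu(D_0)=0$, a contradiction.
\end{proof}

Let $K_1,\dots,K_m$ be an orthonormal basis of $V$. By Lemma~\ref{l:cliff} the $K_a$ anticommute, and all have square $J^2$. In particular they preserve the eigenspaces $\ag_1,\dots,\ag_k$ of $J^2$, and $k\ge2$ by the choice of $J$. The products $K_aK_bK_c$ with $a<b<c$ are symmetric and invertible.

We claim that $m=3$. Suppose $m\ge4$. Let $X\in\ag_1$ be an eigenvector of $K_1K_2K_3$, and put
\begin{equation*}
  Q=\sum_{a<b<c}x_{abc}\,K_aK_bK_c,\qquad x_{abc}=\<K_aK_bK_cX,X\>,
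\end{equation*}
so that $x_{123}\ne0$. The products are the images of an orthonormal basis of $\Lambda^3V$ under the antisymmetrized multiplication $\Lambda^3V\to\End(\ag)$. So the symmetric operator $Q$ does not depend on the basis $K_a$, and it commutes with every $D\in\g$ such that $DX=0$.

For any $Y\in\ag_2$, Lemma~\ref{l:key} applied to $K_4$ provides such a $D$ with $DY=K_4Y$. As $QD$ is skew-symmetric, $\<QK_4Y,Y\>=\<QDY,Y\>=0$. Thus $QK_4$ is skew-symmetric on $\ag_2$, which means that $Q$ and $K_4$ commute there. But $K_4$ commutes with the products which contain it and anticommutes with the others. Therefore
\begin{equation*}
  \sum_{\substack{a<b<c\\ a,b,c\,\ne\,4}}x_{abc}\,K_aK_bK_c=0\quad\text{on }\ag_2 .
\end{equation*}
Multiply this by $K_1K_2K_3$ and take the trace on $\ag_2$. If $c>3$, then $K_1K_2K_3K_aK_bK_c$ anticommutes with $K_c$ and has trace zero. The only remaining term is $x_{123}(K_1K_2K_3)^2$, whose trace is not zero. This contradiction proves the claim.

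For $m=3$, the symmetric operator $K_1K_2K_3$ commutes with $V$. Consider a common eigenspace of $J^2$ and $K_1K_2K_3$, on which $J^2=-\mu^2$, say. There $K_2/\mu$ and $K_3/\mu$ are anticommuting complex structures, and $K_1=\pm K_2K_3/\mu$. So this eigenspace is an orthogonal sum of copies of $\bh$ on which $K_1=\pm\mu L_\ir$, $K_2=\mu L_\jr$ and $K_3=\mu L_\kr$. We are again in case \eqref{it:3}, and the Theorem is proved. \qed

\section{Appendix}
\label{s:app}

We compare the argument with earlier work.

The classification of GO-pairs in \cite{NZ2} reduces the problem to pairs for which $\ag$ is $V$-irreducible, bounds $\dim\ag$ and $\dim V$, examines the surviving configurations one at a time, and determines how irreducible pairs can be glued. In \cite{NZ1} the list is then cut down to the WS-pairs, and one step relies on Lauret's classification of naturally reductive WS nilmanifolds \cite{L3}. Lemmas~\ref{l:quat} and~\ref{l:cliff}, with the arguments that follow them, replace all of these steps. They do not reprove the GO classification, which is a broader result. Nor do they decide which pairs of Clifford type are WS, a question which is not part of the Theorem and is answered in \cite{Z,BRV,L2}.

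The following ingredients have earlier sources.
\begin{itemize}
  \item The composition of two reflections in Lemma~\ref{l:key} comes from \cite{BKV}. When all $c_r=1$, the conclusion is Gordon's criterion for a GO-pair \cite[Theorem~2.10]{Gor}. The freedom to choose the $c_r$ independently is what we gain from weak symmetry, and it is needed only when $V^T=\br J$.

  \item The action on $\ag$ of the stabilizer of a generic central element is a standard tool for commutative nilmanifolds, where it is required to be multiplicity free \cite{Ca,BJR,Vi}. Principal isotropy groups are also used in \cite{NZ2}.

  \item The spaces $V(u,U)$ are central reductions of a known commutative nilmanifold associated with $\SP(2)$. They are discussed in the appendix of \cite{NZ1}, see also \cite{L1,Vi}.

  \item Section~\ref{s:ex} is the verification from \cite{NZ1}, arranged so that one formula covers (b)--(d). Two steps of Section~\ref{s:proof} shorten arguments from that paper. One is the use of a determinant to show that $G$ has infinite image in $\Or(V)$ when $m=3$. The other is the exclusion of $m=7$ by finding a $G$-fixed vector in $V$.
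\end{itemize}

\end{document}
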